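\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{quoted}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\p}[1]{\medskip \noindent \emph{#1}.}

\begin{document}

\title[The complex of homologous curves]{A short proof of the connectivity of the complex of homologous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Minahan proved that the complex of homologous curves on a closed orientable surface of genus $g$ is $(g-3)$--acyclic. We give a short proof, which shows moreover that the complex is $(g-3)$--connected. The only theorems about surfaces that we quote are the contractibility of the complex of cycles and Harer's theorem on nonseparating arcs.
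\end{abstract}

\maketitle

\section{Introduction}

Fix $g \geq 2$ and a closed, connected, oriented surface $S_g$ of genus $g$. By a \emph{curve} on a compact surface we mean an isotopy class of embedded circles that neither bound a disc nor are parallel to the boundary. A \emph{multicurve} is a set of distinct unoriented curves that can be drawn disjointly. Its \emph{pieces} are the compact connected surfaces obtained by cutting along it.

\p{Complex of homologous curves} Fix a primitive class $\vec{x} \in H_1(S_g;\Z)$. The simplices of the complex $\cC_{\vec{x}}(S_g)$ are the nonempty multicurves each of whose curves can be oriented to represent $\vec{x}$. Putman introduced this complex and showed that it is connected for $g \geq 3$~\cite{Putman}, and Hatcher and Margalit found a direct proof~\cite{HM}. Minahan proved that it is $(g-3)$--acyclic, meaning that its reduced integral homology vanishes in degrees at most $g-3$~\cite[Theorem 1]{Minahan}. We reprove Minahan's theorem in a stronger form.

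\begin{theorem}\label{mainthm}
For every $g \geq 2$ and every primitive $\vec{x} \in H_1(S_g;\Z)$, the complex $\cC_{\vec{x}}(S_g)$ is $(g-3)$--connected. In particular, it is $(g-3)$--acyclic.
\end{theorem}

\noindent Since $\cC_{\vec{x}}(S_g)$ has dimension $g-2$, it is therefore homotopy equivalent to a wedge of $(g-2)$--spheres. The analogous bound for separating curves is due to Looijenga~\cite{Looijenga}.

\p{Applications to the Torelli group} Minahan and Putman used the acyclicity statement to study the second rational homology of the Torelli group~\cite{MP}. Gaifullin has since used it to prove that the $k$th integral homology of that group is finitely generated for $k \leq g-2$~\cite{Gaifullin}.

\subsection{The strategy of the proof of Theorem~\ref{mainthm}}

We keep the plan of Hatcher--Margalit and Minahan, which is to represent $\vec{x}$ by weighted multicurves and lower the total weight to $1$. Let $\cG$ be the poset of multicurves that support a real $1$--cycle representing $\vec{x}$, and let $W(\Gamma)$ be the least total weight of such a cycle on $\Gamma$. We show the following.
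\begin{itemize}
\item The subposet where $W=1$ is homotopy equivalent to $\cC_{\vec{x}}(S_g)$, and its inclusion into $\cG$ is null-homotopic.
\item Each higher level of $W$ is attached along $(g-3)$--connected subcomplexes.
\end{itemize}
\noindent The first point comes from the contractibility of the Bestvina--Bux--Margalit complex of cycles~\cite{BBM}. For the second, we must understand the ways of separating the top of a cobordism from its bottom by a small number of circles.

\subsection{The poset of cuts}

We treat all such separations, called cuts, as elements of one poset. To a cobordism $E$ we attach a number $e(E)$ that is additive under stacking, and we bound the connectivity of the poset in terms of $e(E)$. With no restriction on the number of circles, the poset is a retract of a space built from Harer's arc complex. We then remove the cuts with too many circles. In both steps the link of a cut is a join of two factors, one from each side of the cut, so the additivity of $e$ completes the induction.

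\p{Comparison with earlier work} Minahan's argument is the only earlier proof we know for general $g$. It studies a complex of splitting curves through the spectral sequences of a cover by arcs, and develops Morse theory for nonsimplicial cell complexes. It then analyzes a complex of draining cycles by a three-stage induction that relies on a theorem of Kent--Leininger--Schleimer~\cite{KLS}. Here Proposition~\ref{cutprop} handles splitting and draining together, and none of these three tools is needed.

The weight is that of Hatcher and Margalit. From Minahan we take the notion of draining, the description of descending links as joins over pieces, and the use of Harer's complex. Galatius, Kupers and Randal-Williams also compare a poset of splittings with a complex of arcs~\cite[Section 4]{GKRW}. The new ingredients are the class of marked cobordisms, chosen so that the inductions close up, and the rule for breaking ties in Section~\ref{lowersection}.

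\subsection{Outline of the paper}

Section~\ref{factsection} collects standard facts about posets. Section~\ref{cutsection} proves the connectivity bound for cuts. Section~\ref{mainsection} deduces Theorem~\ref{mainthm}.

\section{Some notation and facts about posets}\label{factsection}

Topological terms applied to a poset refer to its order complex. We identify a simplicial complex with its poset of simplices.

\p{Notation} Let $\nu(X)$ be the supremum of the integers $k \geq 0$ for which $X$ is $(k-2)$--connected. Here every space is $(-2)$--connected, and the nonempty spaces are $(-1)$--connected. Thus $\nu(S^{k-1}) = k$, and joins satisfy
\[
\nu(X * Y) \geq \nu(X) + \nu(Y).
\]
We use three facts from Quillen~\cite[Section 1]{Quillen}.
\begin{enumerate}[label=(Q\arabic*)]
\item Order-preserving maps $f, f'$ with $f \leq f'$ are homotopic. In particular, an order-preserving retraction $\rho$ with $\rho \leq \mathrm{id}$ is a deformation retraction.
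\item An order-preserving map $f \colon X \to Y$ is a homotopy equivalence if $f^{-1}(Y_{\leq y})$ is contractible for all $y \in Y$.
\item If $X_i^+$ is $X_i$ with a least element adjoined, then $X_1^+ \times \dots \times X_r^+$ with its least element removed is homeomorphic to $X_1 * \dots * X_r$.
\end{enumerate}

\p{Descending links} Let $X$ be a subposet of $Y$. A \emph{height function} is a map from $Y \setminus X$ to a well-ordered set that takes different values on distinct comparable elements. Tuples of integers will be ordered lexicographically. The \emph{descending link} of $y \in Y \setminus X$ consists of the elements comparable to $y$ that lie in $X$ or have smaller height. It is the join of its \emph{lower part} (the elements below $y$) and its \emph{upper part} (those above $y$). The following is the usual Morse lemma, as in~\cite{BB}.

\begin{lemma}\label{morselemma}
If every descending link has $\nu \geq k$, then $(Y,X)$ is $(k-1)$--connected. In that case $\nu(X) \geq k$ if and only if $\nu(Y) \geq k$.
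\end{lemma}

\begin{proof}
Adding the elements of $Y \setminus X$ in order of height attaches a cone along each descending link. If $\nu(L) \geq k$, then the cone on $L$ is $(k-1)$--connected relative to $L$.
\end{proof}

\section{The poset of cuts}\label{cutsection}

The goal of this section is Proposition~\ref{cutprop}, together with its consequence Lemma~\ref{piecelemma}.

\p{Cobordisms} A \emph{cobordism} is a compact oriented surface $E$, possibly disconnected, whose boundary is divided into \emph{bottom circles} and \emph{top circles} so that each component of $E$ has at least one of each. It is \emph{trivial} if it is a union of annuli; otherwise $\chi(E) < 0$. It is \emph{branched} if some component has at least two top circles. If $E$ has $a$ bottom circles and $b$ top circles, put
\[
e(E) = \frac{a - b - \chi(E)}{2}, \qquad
\delta(E) = \begin{cases} 0 & \text{if $E$ is branched,} \\ 1 & \text{otherwise.} \end{cases}
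\]
The number $e$ is additive under disjoint union and under stacking. A connected cobordism of genus $h$ has $e = h + a - 1$. In particular, $e(E) \leq |\chi(E)|$.

\p{Cuts} A \emph{cut} of $E$ is an isotopy class of closed $1$--manifolds $N$ in the interior of $E$ that divide $E$ into a cobordism $E_N^-$ from the bottom to $N$ and a cobordism $E_N^+$ from $N$ to the top. Circles of $N$ may be parallel to the boundary. We write $|N|$ for the number of circles, and we write $N \leq N'$ if $N'$ can be isotoped into $E_N^+$. If $N < N'$, then the part of $E$ between them is a nontrivial cobordism.

No circle of a cut bounds a disc and no two are parallel. So circles or arcs in $E_N^{\pm}$ that are isotopic in $E$ are already isotopic in $E_N^{\pm}$. Hence the cuts below $N$ are the cuts of $E_N^-$, and the cuts above $N$ are the cuts of $E_N^+$.

\p{Markings} A \emph{marking} of $E$ is a choice of one or two points on each bottom circle. A marked cobordism is \emph{admissible} if each component that is not an annulus contains at least two marked points. For admissible $E$, let $\cP(E)$ be the poset of cuts $N$ such that
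\begin{enumerate}[label=(P\arabic*)]
\item $E_N^-$ is nontrivial and admissible, and
\item $E_N^+$ is nontrivial, and is branched if $E$ is branched.
\end{enumerate}
Note that $\delta(E_N^+) = \delta(E)$ for such $N$. Let $\cP_n(E)$ be the subposet of cuts with $|N| \leq n$.

\begin{prop}\label{cutprop}
Let $E$ be an admissible cobordism with $a$ bottom circles. Suppose either that $n \geq a$, or that $n = a-1$ and each bottom circle has just one marked point. Then
\[
\nu(\cP_n(E)) \geq e(E) - \delta(E).
\]
\end{prop}

\noindent The purpose of the markings is the next lemma. For $N \in \cP(E)$, we mark $E_N^+$ as follows. A circle of $N$ that is the top of an annular component of $E_N^-$ gets as many points as the bottom of that annulus. Every other circle of $N$ gets two points.

\begin{lemma}\label{upperlemma}
If $N \in \cP(E)$, then $E_N^+$ is admissible and $\cP(E)_{>N} = \cP(E_N^+)$.
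\end{lemma}

\begin{proof}
Let $N' \geq N$ be any cut, and let $C$ be the cobordism between $N$ and $N'$. A component of $E_{N'}^-$ with only one marked point contains only one component of $E_N^-$, and that component is an annulus by (P1). So the components of $E_{N'}^-$ with one marked point are exactly the components of $C$ with one marked point, extended by collars. Thus $C$ is admissible if and only if $E_{N'}^-$ is. Taking $N'$ parallel to the top gives the first claim. The second follows because (P2) is the same condition for $E$ and for $E_N^+$.
\end{proof}

\subsection{The nonseparating arc complex}

Let $R$ be a compact, connected, oriented surface of genus $h$, and let $Q \subseteq \partial R$ be a finite set that meets exactly $a$ boundary components. Consider arcs that join two distinct points of $Q$, up to isotopy fixing the endpoints. A nonempty set of these is a simplex of $\cA(R)$ if it can be drawn with disjoint interiors and connected complement.

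\begin{quoted}[{Harer~\cite[Theorem 1.4]{Harer}; see also~\cite[Section 4]{Wahl}}]\label{harerthm}
Partition $Q$ into nonempty sets $Q_0$ and $Q_1$. The full subcomplex $\cA_{01}(R) \subseteq \cA(R)$ spanned by the arcs from $Q_0$ to $Q_1$ is $(2h+a-3)$--connected.
\end{quoted}

\noindent A standard link argument, as in~\cite[Section 2]{HV}, removes the partition.

\begin{lemma}\label{arclemma}
If $|Q| \geq 2$, then $\nu(\cA(R)) \geq 2h+a-1$.
\end{lemma}

\begin{proof}
Choose a partition as above. Let $\beta$ be a simplex consisting of $k$ arcs, none of which joins $Q_0$ to $Q_1$. Cutting along $\beta$ gives a connected surface $R_\beta$, which we equip with the preimages of $Q_0$ and $Q_1$. This raises $\chi$ by $k$ and leaves the boundary components without marked points unchanged, so it lowers $2h+a$ by $k$. We obtain $\cA(R)$ from $\cA_{01}(R)$ by attaching the cones $\beta * \cA_{01}(R_\beta)$ along $\partial\beta * \cA_{01}(R_\beta)$, in order of increasing $k$. By Theorem~\ref{harerthm}, these attaching sets have
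\[
\nu \geq (k-1) + (2h+a-k-1) = 2h+a-2.
\]
So the pair $(\cA(R), \cA_{01}(R))$ is $(2h+a-3)$--connected, and so is the space $\cA_{01}(R)$.
\end{proof}

\noindent For an admissible cobordism $E$, let $\cA(E)$ be the join of the arc complexes of its components, with endpoints at the marked points. Annuli contribute no arcs and have $e = 0$. So Lemma~\ref{arclemma} gives
\begin{equation}\label{arcbound}
\nu(\cA(E)) \geq e(E).
\end{equation}

\subsection{The proof of Proposition~\ref{cutprop}}

We first allow any number of circles.

\begin{lemma}\label{allcutslemma}
If $E$ is admissible, then $\nu(\cP(E)) \geq e(E) - \delta(E)$.
\end{lemma}

\begin{proof}
We induct on $|\chi(E)|$. There is nothing to prove if $E$ is trivial. For $\alpha \in \cA(E)$, let $N_\alpha$ be the frontier of a regular neighborhood of the union of $\alpha$ and the bottom circles. This neighborhood is nontrivial and admissible, since each arc has two distinct marked endpoints. Its complement has one component in each component of $E$, because $\alpha$ is nonseparating. Hence $N_\alpha$ is a cut. It lies in $\cP(E)$ unless the complement is trivial, that is, unless $\alpha$ has $|\chi(E)|$ arcs. This exception can occur only if $E$ is not branched.

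Let $\cA' \subseteq \cA(E)$ consist of the simplices with fewer than $|\chi(E)|$ arcs. It equals $\cA(E)$ if $\delta(E) = 0$, and in any case it is the $(|\chi(E)|-2)$--skeleton. By~\eqref{arcbound} and the inequality $e(E) \leq |\chi(E)|$, we have $\nu(\cA') \geq e(E) - \delta(E)$.

For $N \in \cP(E)$, the complex $\cA(E_N^-)$ is a subcomplex of $\cA'$, and it grows with $N$. So we can extend the orders on $\cA'$ and $\cP(E)$ to an order on $Z = \cA' \sqcup \cP(E)$ by declaring that $\alpha < N$ when $\alpha \in \cA(E_N^-)$. Give $N \in Z \setminus \cA'$ the height $|\chi(E_N^+)|$. By Lemma~\ref{upperlemma}, its descending link is
\[
\cA(E_N^-) * \cP(E_N^+).
\]
By~\eqref{arcbound} and induction, this has $\nu \geq e(E_N^-) + e(E_N^+) - \delta(E) = e(E) - \delta(E)$. Lemma~\ref{morselemma} now gives $\nu(Z) \geq e(E) - \delta(E)$. Finally, $\alpha \mapsto N_\alpha$ defines an order-preserving retraction of $Z$ onto $\cP(E)$, so $\nu(\cP(E)) \geq \nu(Z)$.
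\end{proof}

\begin{proof}[Proof of Proposition~\ref{cutprop}]
Again we induct on $|\chi(E)|$, the trivial case being vacuous. Give $M \in \cP(E) \setminus \cP_n(E)$ the height $(|M|, |\chi(E_M^+)|)$, and put $m = |M| > n$. We claim that $E_M^-$ is branched and that the descending link of $M$ is
\begin{equation}\label{cutlink}
\cP_{m-1}(E_M^-) * \cP_m(E_M^+).
\end{equation}

The cobordism $E_M^-$ has $m$ top circles and at most $a$ components, so it is branched if $m > a$. Otherwise $m = a$ and each bottom circle has one marked point. Then (P1) provides a component of $E_M^-$ with two bottom circles. So there are fewer than $m$ components, and again $E_M^-$ is branched.

The upper part of the descending link is $\cP_m(E_M^+)$ by Lemma~\ref{upperlemma}. The lower part consists of the $N \in \cP(E)$ with $N < M$ and $|N| < m$. For a cut $N < M$ with $|N| < m$, condition (P1) is the same for $E$ and for $E_M^-$, and (P2) is automatic for both. Indeed, it holds for $E$ because $E_N^+ \supseteq E_M^+$. It holds for $E_M^-$ because the cobordism between $N$ and $M$ has $m$ top circles and at most $|N| < m$ components. This proves the claim.

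The inductive hypothesis applies to the first factor of~\eqref{cutlink} because $m - 1 \geq n$. It applies to the second because $E_M^+$ has $m$ bottom circles. So the descending link has
\[
\nu \geq e(E_M^-) + e(E_M^+) - \delta(E) = e(E) - \delta(E).
\]
The proposition follows from Lemmas~\ref{morselemma} and~\ref{allcutslemma}.
\end{proof}

\subsection{Draining and splitting multicurves}

Let $\Sigma$ be a nontrivial connected cobordism with $m$ bottom circles and $m$ top circles. Call it \emph{thin} if $m = 1$ and \emph{thick} if $m \geq 2$.

\p{Regions} Given a multicurve $\Delta$ in $\Sigma$, a \emph{region} is a union $Y$ of pieces of $\Delta$. Let $N(Y)$ consist of
\begin{itemize}
\item the curves of $\Delta$ that have $Y$ on exactly one side, and
\item parallel copies of the top circles in $Y$ and of the bottom circles not in $Y$.
\end{itemize}
Let $w(Y)$ be the number of circles in $N(Y)$. Since $N(Y)$ separates the bottom from the top, $w(Y) \geq 1$. Checking one circle at a time gives the submodular inequality familiar from minimum cuts in graphs:
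\begin{equation}\label{submod}
w(Y \cap Y') + w(Y \cup Y') \leq w(Y) + w(Y').
\end{equation}

\p{The poset $\cU(\Sigma)$} We say that $\Delta$ \emph{drains} if it has a region with $w(Y) < m$. This cannot happen if $\Sigma$ is thin or $\Delta$ is empty. For thick $\Sigma$, let $\cU(\Sigma)$ be the poset of draining multicurves. For thin $\Sigma$, call a curve \emph{splitting} if it separates the two boundary circles, and let $\cU(\Sigma)$ be the poset of nonempty multicurves made of splitting curves.

\begin{lemma}\label{piecelemma}
We have $\nu(\cU(\Sigma)) \geq e(\Sigma)$ if $\Sigma$ is thick, and $\nu(\cU(\Sigma)) \geq e(\Sigma) - 1$ if $\Sigma$ is thin.
\end{lemma}

\begin{proof}
If $\Sigma$ is thin, mark two points on its bottom circle. Then $\cU(\Sigma)$ is the poset of chains in $\cP_1(\Sigma)$, and Proposition~\ref{cutprop} applies.

If $\Sigma$ is thick, mark one point on each bottom circle. By Proposition~\ref{cutprop}, it suffices to prove that $\cU(\Sigma) \simeq \cP_{m-1}(\Sigma)$. Send each chain in $\cP_{m-1}(\Sigma)$ to the multicurve formed by those of its circles that are not parallel to the boundary. This multicurve drains. By (Q2), it suffices to show for each $\Delta \in \cU(\Sigma)$ that the cuts in $\cP_{m-1}(\Sigma)$ made of curves of $\Delta$ and boundary-parallel circles form a contractible poset. These cuts are the $N(Y)$ for the regions $Y$ such that
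\begin{enumerate}[label=(\roman*)]
\item $w(Y) < m$,
\item each component of $Y$ contains at least two bottom circles, and
\item each component of the complement of $Y$ contains a top circle.
\end{enumerate}
They are ordered by inclusion of regions. Call such regions \emph{good}.

For any region $Y$, let $Y^\circ$ be the result of deleting the components with at most one bottom circle. Each deleted component has nonempty frontier in $\Sigma$. So this operation does not increase $w$, and it preserves (iii). Choose a region $Y_0 = Y_0^\circ$ that minimizes $w$ among all regions. It is good, since adding a complementary component with no top circle would decrease $w$. If $Y$ is good, then $Y \cap Y_0$ satisfies (iii), and $w(Y \cap Y_0) \leq w(Y)$ by~\eqref{submod} and the minimality of $Y_0$. Thus $(Y \cap Y_0)^\circ$ is good. By (Q1), the inclusions
\[
Y \supseteq (Y \cap Y_0)^\circ \subseteq Y_0
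\]
contract the poset of good regions.
\end{proof}

\section{The complex of homologous curves}\label{mainsection}

We now return to $S_g$. We describe cycles of least weight in Section~\ref{cyclesection}, compare consecutive levels of the weight in Section~\ref{lowersection}, and prove Theorem~\ref{mainthm} in Section~\ref{finalsection}.

\subsection{Cycles of least weight}\label{cyclesection}

A \emph{cycle on a multicurve $\Gamma$} is a real linear combination $z$ of its curves that represents $\vec{x}$. Here the curves are oriented arbitrarily, and reversing a curve changes the sign of its coefficient. Two cycles on $\Gamma$ differ by $\partial f = \sum_\Sigma f(\Sigma)\, \partial \Sigma$, where $f$ is a real function on the set of pieces, unique up to a constant. Let $\|z\|$ be the sum of the absolute values of the coefficients of $z$.

Let $\cG$ be the poset of multicurves that support a cycle. For $\Gamma \in \cG$, let $W(\Gamma)$ be the least value of $\|z\|$ for a cycle $z$ on $\Gamma$, and let $F(\Gamma)$ be the convex set of cycles attaining it. Adding curves to $\Gamma$ cannot increase the \emph{weight} $W(\Gamma)$.

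\p{Tight multicurves} Let $\Gamma^* \subseteq \Gamma$ be the union of the supports of the cycles in $F(\Gamma)$, and call $\Gamma$ \emph{tight} if $\Gamma^* = \Gamma$. No curve occurs with opposite signs in two cycles of $F(\Gamma)$, since their average would have smaller norm. So some cycle in $F(\Gamma)$ has support $\Gamma^*$, and $\Gamma^*$ is tight of the same weight as $\Gamma$. We orient the curves of a tight multicurve so that its minimal cycles have nonnegative coefficients. A boundary circle of a piece is a \emph{top} circle if this orientation agrees with the boundary orientation, and a \emph{bottom} circle otherwise.

\begin{lemma}\label{tightlemma}
Let $\Gamma$ be tight, with $p$ pieces.
\begin{enumerate}[label=(\alph*)]
\item Each piece $\Sigma$ has the same number $m_\Sigma$ of top circles as bottom circles. So each piece is a thin or thick cobordism, and $\sum_\Sigma e(\Sigma) = g-1$.
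\item $F(\Gamma)$ is a polytope of dimension $p-1$. Its poset of nonempty faces is the poset of tight multicurves contained in $\Gamma$ that have the same weight as $\Gamma$.
\item $W(\Gamma)$ is a positive integer. It equals $1$ exactly when $\Gamma$ is a simplex of $\cC_{\vec{x}}(S_g)$. If $W(\Gamma) \geq 2$, then $\Gamma$ has a thick piece.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z \in F(\Gamma)$ with support $\Gamma$. Near $t = 0$, the function $\|z + t\,\partial\Sigma\|$ is affine, with slope the number of top circles of $\Sigma$ minus the number of bottom circles. This slope vanishes by minimality. Then $e(\Sigma) = -\chi(\Sigma)/2$, which gives (a).

By (a), the coefficients of every cycle on $\Gamma$ sum to $W(\Gamma)$. So $F(\Gamma)$ is the set of all cycles on $\Gamma$ with nonnegative coefficients. This is a polytope with $z$ in its interior. Its faces are obtained by setting coefficients equal to zero, and each face is determined by the support of its interior points. This gives (b).

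By (b), the support of a vertex of $F(\Gamma)$ has a single piece. Its curves therefore form part of a basis of $H_1(S_g;\Z)$, so the coefficients of the vertex are integers. Hence $W(\Gamma)$ is a positive integer. If it is $1$, then every vertex is a single curve representing $\vec{x}$, so $\Gamma$ is a simplex of $\cC_{\vec{x}}(S_g)$. Conversely, every simplex of $\cC_{\vec{x}}(S_g)$ is tight of weight $1$. Finally, if all pieces are thin, then all curves of $\Gamma$ are homologous. So $\vec{x}$ is divisible by $W(\Gamma)$, which must be $1$.
\end{proof}

\begin{lemma}\label{addlemma}
Let $\Gamma$ be tight and let $\Gamma' \supseteq \Gamma$.
\begin{enumerate}[label=(\alph*)]
\item $W(\Gamma') < W(\Gamma)$ if and only if the curves of $\Gamma'$ inside some piece of $\Gamma$ drain.
\item If $\Gamma'$ is tight of the same weight as $\Gamma$, then each thin piece of $\Gamma$ is a union of thin pieces of $\Gamma'$.
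\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z \in F(\Gamma)$ with support $\Gamma$, and let $f$ be a small function on the pieces of $\Gamma'$. For each piece $\Sigma$ of $\Gamma$, let $Y_{\Sigma,t}$ be the region of $\Sigma$ where $f > t$. Then
\begin{equation}\label{coarea}
\|z + \partial f\| - \|z\| = \sum_\Sigma \int_\R \big( w(Y_{\Sigma,t}) - m_\Sigma \big)\, dt.
\end{equation}
Indeed, each side is the sum of the absolute jumps of $f$ across the curves of $\Gamma' \setminus \Gamma$, plus the values of $f$ at all top circles, minus its values at all bottom circles.

By convexity, $W(\Gamma') < W(\Gamma)$ exactly when~\eqref{coarea} is negative for some small $f$. This requires a region $Y$ in some piece $\Sigma$ with $w(Y) < m_\Sigma$. Conversely, given such a $Y$, we may take $f$ to be a small positive multiple of its indicator function. This proves (a).

For (b), choose a small $f$ such that $z + \partial f$ lies in $F(\Gamma')$ and has support $\Gamma'$. Then~\eqref{coarea} is zero. Its integrands are nonnegative by (a), so they all vanish. If a curve $c$ of $\Gamma'$ lies inside a thin piece $\Sigma$, then $f$ jumps across $c$. So $c$ belongs to $N(Y_{\Sigma,t})$ for some $t$ with $w(Y_{\Sigma,t}) = 1$, and hence $c$ is splitting. Disjoint splitting curves divide $\Sigma$ into pieces with two boundary circles each, and such pieces are thin.
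\end{proof}

\subsection{Lowering the weight}\label{lowersection}

Let $\cG_n \subseteq \cG$ consist of the multicurves of weight at most $n$, and let $\cT_n$ consist of the tight multicurves of weight exactly $n$. If $\Gamma \subseteq \Gamma'$ have the same weight, then $\Gamma^* \subseteq (\Gamma')^*$. So the map that fixes $\cG_{n-1}$ and replaces each $\Gamma$ of weight $n$ by $\Gamma^*$ is order-preserving. By (Q1),
\begin{equation}\label{retract}
\cG_n \text{ deformation retracts onto } \cG_{n-1} \cup \cT_n.
\end{equation}

\begin{prop}\label{levelprop}
For $n \geq 2$, the pair $(\cG_n, \cG_{n-1})$ is $(g-2)$--connected.
\end{prop}

\begin{proof}
By~\eqref{retract} and Lemma~\ref{morselemma}, it suffices to find a height function on $\cT_n$ whose descending links in $\cG_{n-1} \cup \cT_n$ have $\nu \geq g-1$. Thin pieces never drain, so we choose the height to make splitting them a descending move.

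\p{The height function} For $\Gamma \in \cT_n$, let $\tau(\Gamma)$ be the total genus of its thin pieces, each of which has positive genus. Let $\widehat\Gamma$ be the set of curves of $\Gamma$ that are adjacent to a thick piece. This set is nonempty by Lemma~\ref{tightlemma}(c). The curves along a chain of thin pieces are homologous, so coefficients can be moved freely among them. It follows that $\widehat\Gamma \in \cT_n$. Together with Lemma~\ref{addlemma}(a), it also follows that $\cT_n$ is closed under adding splitting curves in thin pieces. Give $\Gamma$ the height
\[
\big( \tau(\Gamma),\ |\widehat\Gamma|,\ -|\Gamma| \big).
\]
This takes finitely many values, and they differ on distinct comparable elements.

\p{Claim} For $\Gamma \subsetneq \Gamma'$ in $\cT_n$, the following are equivalent:
\begin{enumerate}
\item $\Gamma'$ has smaller height than $\Gamma$;
\item $\widehat{\Gamma'} \subseteq \Gamma$;
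\item $\Gamma'$ is obtained from $\Gamma$ by adding splitting curves in thin pieces.
\end{enumerate}

\p{Proof of claim} By Lemma~\ref{addlemma}(b), we have $\tau(\Gamma) \leq \tau(\Gamma')$. If equality holds, then the thin pieces of $\Gamma$ and of $\Gamma'$ cover the same part of $S_g$, so $\widehat\Gamma = \widehat{\Gamma'} \cap \Gamma$. Thus (1) forces $\widehat{\Gamma'} \subseteq \Gamma$. If (2) holds, then each piece of $\Gamma$ is either a thick piece of $\Gamma'$ or a chain of thin pieces of $\Gamma'$, which gives (3). If (3) holds, then the first two coordinates of the heights agree, which gives (1).

\medskip
Now fix $\Gamma \in \cT_n$. By the claim and Lemma~\ref{tightlemma}(b), the lower part of its descending link is the poset of faces of $F(\Gamma)$ that do not contain $F(\widehat\Gamma)$.

\p{The case $\Gamma \neq \widehat\Gamma$} Choose an interior point $z_0$ of the proper face $F(\widehat\Gamma)$. Push each point of $F(\Gamma) \setminus \{z_0\}$ radially away from $z_0$ until the coefficient of some curve of $\widehat\Gamma$ vanishes. This is a deformation retraction onto the union of the faces not containing $F(\widehat\Gamma)$. The set $F(\Gamma) \setminus \{z_0\}$ is contractible, since $z_0$ is a boundary point of $F(\Gamma)$. So the lower part is contractible, and hence so is the descending link.

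\p{The case $\Gamma = \widehat\Gamma$} Suppose $\Gamma$ has $p$ pieces. The lower part is the whole boundary of $F(\Gamma)$, a sphere with $\nu = p-1$. By Lemma~\ref{addlemma}(a) and the claim, the upper part $L$ consists of the $\Gamma' \supsetneq \Gamma$ that either drain in some thick piece of $\Gamma$, or are obtained by adding only splitting curves in thin pieces.

Given $\Gamma' \in L$, delete its curves inside each thick piece in which they do not drain, and delete the curves inside thin pieces that are not splitting. This is an order-preserving retraction of $L$, and it is a deformation retraction by (Q1). Its image consists of all $\Gamma' \supsetneq \Gamma$ whose curves inside each piece $\Sigma$ form either the empty set or an element of $\cU(\Sigma)$. By (Q3), $L$ is homotopy equivalent to the join of the posets $\cU(\Sigma)$. At most $p-1$ pieces are thin, so Lemmas~\ref{piecelemma} and~\ref{tightlemma}(a) show that the descending link has
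\[
\nu \geq (p-1) + \sum_\Sigma e(\Sigma) - (p-1) = g-1. \qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem~\ref{mainthm}}\label{finalsection}

Call an oriented multicurve \emph{reduced} if no nonempty subset of it is null-homologous. For each reduced oriented multicurve, consider the cycles on it with nonnegative coefficients. These sets, when nonempty, are compact convex polytopes, and they are the cells of the \emph{complex of cycles} $\cB_{\vec{x}}(S_g)$. This complex contains $\cC_{\vec{x}}(S_g)$ as a subcomplex.

\begin{quoted}[{Bestvina--Bux--Margalit~\cite[Theorem E]{BBM}; see also~\cite[Section 2]{HM}}]\label{bbmthm}
The complex $\cB_{\vec{x}}(S_g)$ is contractible.
\end{quoted}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By~\eqref{retract} and Lemma~\ref{tightlemma}(c), the poset $\cG_1$ deformation retracts onto $\cT_1 = \cC_{\vec{x}}(S_g)$. So Proposition~\ref{levelprop} implies that the pair $(\cG, \cC_{\vec{x}}(S_g))$ is $(g-2)$--connected. In particular, $\cC_{\vec{x}}(S_g)$ is nonempty, and its inclusion into $\cG$ is injective on $\pi_k$ for $0 \leq k \leq g-3$.

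This inclusion factors through the poset of cells of $\cB_{\vec{x}}(S_g)$, by the map that sends a cell to the support of its interior points. It is therefore null-homotopic by Theorem~\ref{bbmthm}. Hence $\cC_{\vec{x}}(S_g)$ is $(g-3)$--connected, and it is $(g-3)$--acyclic by the Hurewicz theorem.
\end{proof}

\end{document}
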